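\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, mathtools, amssymb, amsthm}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Ql}{\mathbb{Q}_\ell}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\Gr}{\mathrm{Gr}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
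\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\rk}{rank}

\begin{document}

\title[Direct images of monodromy-pure sheaves]
{Direct images of monodromy-pure sheaves and twisted nearby cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hansen and Zavyalov proved a local version of the weight-monodromy conjecture for nearby cycles. They asked whether monodromy-purity is preserved by projective direct images, which would imply Deligne's global conjecture. We answer this question negatively: a projective morphism preserves monodromy-purity if and only if it is finite. Moreover, every Frobenius-semisimple mixed Galois representation is the middle cohomology of a monodromy-pure perverse sheaf of any prescribed weight on the projective line. Using twisted graph Laplacians, we show that purity can fail even for a sheaf that is Zariski-locally isomorphic to the nearby cycles of a semistable curve.
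\end{abstract}

\maketitle

\vspace*{6pt}\tableofcontents

\section{Introduction}

The $\ell$-adic cohomology of a smooth projective variety over a local field $K$ carries two filtrations. The \emph{weight filtration} is defined by the eigenvalues of Frobenius, and the \emph{monodromy filtration} is defined by the action of inertia. Deligne's \emph{weight-monodromy conjecture} predicts that on $\HH^i$ they agree up to a shift by $i$. A representation with this property is called \emph{monodromy-pure} of weight $i$.

In equal characteristic the conjecture was proved by P.~Deligne~\cite{WeilII} and T.~Ito~\cite{Ito}. Over a $p$-adic field it is open in general. Known cases include surfaces~\cite{RZ, dJ}, complete intersections in toric varieties by P.~Scholze~\cite{Scholze}, complete intersections in abelian varieties by P.~Wear~\cite{Wear}, and hyper-K\"ahler varieties by K.~Ito and H.~Zou~\cite{IZ}.

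D.~Hansen and B.~Zavyalov~\cite{HZ} proposed an approach through the special fiber. The cohomology of the generic fiber of a proper model is computed by the nearby cycles $R\Psi\Ql$. This complex lies in the category $D^b_c(X\times_s\eta,\Ql)$ of complexes on the geometric special fiber with a compatible Galois action, where monodromy-purity still makes sense. Extending a theorem of O.~Gabber in equal characteristic, they showed that $R\Psi\Ql$ is monodromy-pure for a cofinal system of formal models of a smooth rigid variety~\cite[Cor.~1.4.5]{HZ}. They then posed the following problem, in which $k$ is the residue field of $K$.

\begin{question}\cite[Question 1.4.9]{HZ}
\label{question}
Let $f\colon X\to Y$ be a projective morphism of $k$-schemes of finite type, and let $\FF\in D^b_c(X\times_s\eta,\Ql)$ be monodromy-pure of weight $w$. Must $Rf_*\FF$ be monodromy-pure of weight $w$?
\end{question}

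If inertia acts trivially, the answer is positive by the main theorem of~\cite{WeilII}. As explained in~\cite{HZ}, a positive answer in general would prove the weight-monodromy conjecture, even for rigid varieties with projective reduction. By the work of A.~Petrov and B.~Zavyalov~\cite{PZ}, it would also prove the formality of their $\ell$-adic cohomology algebras. In this paper we settle Question~\ref{question} for every morphism $f$. The local field $K$ may have any characteristic.

\begin{theorem}(cf. Theorems~\ref{thm:finite} and~\ref{thm:line})
\label{main-1}
Let $w$ be an integer.
\begin{enumerate}
\item For a projective morphism $f$, the functor $Rf_*$ preserves monodromy-purity of weight $w$ if and only if $f$ is finite.
\item Let $V$ be a direct sum of monodromy-pure representations of arbitrary weights, for instance any Frobenius-semisimple mixed representation. Then there is a monodromy-pure perverse sheaf $\FF$ of weight $w$ on $\PP^1\times_s\eta$ with $\HH^0(\PP^1_{\bar k},\FF)\cong V$.
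\end{enumerate}
\end{theorem}

The proof is elementary. Monodromy-purity is stable under extensions, while the cokernel of a map between monodromy-pure representations of adjacent weights can have a much larger weight. This fits the interpretation of monodromy-purity as semistability, studied by C.~Echter~\cite{Echter}.

The sheaves in Theorem~\ref{main-1} are in general not self-dual, and they are not constructed as nearby cycles. One may therefore hope to repair the question by asking that $\FF$ look locally like the nearby cycles of a smooth variety. Our second result excludes every repair of this kind.

\begin{theorem}(cf. Theorem~\ref{thm:local})
\label{main-2}
There are a smooth projective curve of genus two over $K$, a regular semistable model with special fiber $X$, and a complex $\FF\in D^b_c(X\times_s\eta,\Ql)$ such that:
\begin{enumerate}
\item $\FF$ is Zariski-locally on $X$ isomorphic to $R\Psi\Ql$, compatibly with the Galois action, and so is monodromy-pure of weight $0$;
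\item $\HH^1(X_{\bar k},\FF)\cong\Ql\oplus\Ql(-1)$, which is not monodromy-pure.
\end{enumerate}
\end{theorem}

The complex $\FF$ is the twist of $R\Psi\Ql$ by a local system on the dual graph. In Section~\ref{sec:twist} we compute the monodromy on the cohomology of all such twists. The computation is a version with coefficients of Grothendieck's description of the monodromy pairing~\cite[Exp.~IX]{SGA7}. Its answer involves the twisted graph Laplacian studied by R.~Forman~\cite{Forman} and R.~Kenyon~\cite{Kenyon}. In Section~\ref{sec:local} we determine exactly which semistable curves have a twist with impure cohomology.

The standard failures of the weight-monodromy property, such as the $p$-adic Hopf surface and the log surfaces of Y.~Nakkajima~\cite{Nakkajima}, have non-projective special fibers. In our examples the special fiber is a projective curve. What they lack is the positivity of a polarization, which underlies M.~Saito's proof of the corresponding statement for Hodge modules~\cite[\S4.2, \S5.3]{MSaito}. We stress that our results neither prove nor disprove Deligne's conjecture, or Conjectures~1.4.2 and~1.4.7 of~\cite{HZ}. They show that no theorem on sheaves whose hypotheses are local on the projective special fiber can yield the global conjecture.

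\section{Weights and monodromy}
\label{sec:review}

In this section we recall monodromy-purity for representations and sheaves, and the structure of the nearby cycles of a semistable curve. The material is taken from~\cite{WeilII, HZ, RZ, TSaito}.

Throughout, $K$ is a local field with residue field $k=\mathbb{F}_q$ and absolute Galois group $G_K$, and $\ell$ is a prime not dividing $q$.

\subsection{Monodromy-pure representations}
A \emph{representation} is a continuous finite-dimensional $\Ql$-representation $V$ of $G_K$. It is \emph{mixed} if the eigenvalues of a lift of the geometric Frobenius are $q$-Weil numbers. Let $N\colon V\to V(-1)$ be the nilpotent monodromy operator. The monodromy filtration $M_\bullet$ is characterized by
\begin{equation}
\label{eqs:monodromy}
N(M_j)\subset M_{j-2}(-1),\qquad N^j\colon \Gr^M_j\xrightarrow{\ \sim\ }\Gr^M_{-j}(-j)\quad (j\geq 0).
\end{equation}
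We call $V$ \emph{monodromy-pure of weight $w$} if $\Gr^M_jV$ is pure of weight $w+j$ for all $j$. Tensor products of monodromy-pure representations are monodromy-pure, and the weights add~\cite[1.6.9]{WeilII}.

The Kummer class of a uniformizer of $K$ defines an extension
\[
0\to\Ql\to S\to\Ql(-1)\to 0
\]
with $N\neq 0$. So $S$ is monodromy-pure of weight $1$, and $S_m\coloneqq\Sym^mS$ is monodromy-pure of weight $m$. Multiplication by $\Ql\subset S$ and contraction with $S\to\Ql(-1)$ give, for $m\geq1$, exact sequences
\begin{gather}
0\to S_{m-1}\to S_m\to\Ql(-m)\to 0,\label{eqs:sub}\\
0\to\Ql\to S_m\to S_{m-1}(-1)\to 0.\label{eqs:quot}
\end{gather}
A Frobenius-semisimple mixed representation is a direct sum of representations $U\otimes S_m$, where $U$ is pure with $N=0$; see~\cite[4.1.5]{Tate}. In particular it is a direct sum of monodromy-pure representations.

\subsection{Monodromy-pure sheaves}
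Let $X$ be a $k$-scheme of finite type. The category $D^b_c(X\times_s\eta,\Ql)$ is constructed in~\cite{HZ}. It has the six operations and a perverse $t$-structure, compatible with forgetting the action of $G_K$. Complexes on $X$ give objects on which inertia acts trivially, and representations give geometrically constant objects. For $X=\Spec k$, the perverse sheaves are the representations.

Every perverse sheaf $\FF$ on $X\times_s\eta$ has a canonical nilpotent operator $N\colon\FF\to\FF(-1)$ by~\cite[Thm.~1.1.3]{HZ}, hence a filtration $M_\bullet$ satisfying~\eqref{eqs:monodromy}. If $\FF$ is mixed, it also has a unique weight filtration $W_\bullet$, and all morphisms are strict for it~\cite[Thm.~1.1.2]{HZ}.

\begin{definition}
A perverse sheaf $\FF$ is \emph{monodromy-pure of weight $w$} if $\Gr^M_j\FF$ is pure of weight $w+j$ for all $j$. A complex $\FF$ is monodromy-pure of weight $w$ if ${}^p\mathcal{H}^i(\FF)$ is monodromy-pure of weight $w+i$ for all $i$.
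\end{definition}

Thus the shift $[a]$ raises the weight by $a$.

\begin{lemma}
\label{lem:criterion}
A mixed perverse sheaf $\FF$ is monodromy-pure of weight $w$ if and only if
\[
N^j\colon\Gr^W_{w+j}\FF\to(\Gr^W_{w-j}\FF)(-j)
\]
is an isomorphism for every $j\geq0$. This property is Zariski-local on $X$. It is stable under extensions of perverse sheaves and under finite direct images.
\end{lemma}

\begin{proof}
The operator $N$ maps $W_i\FF$ to $(W_{i-2}\FF)(-1)$. By the uniqueness of the two filtrations, both conditions mean that $M_j=W_{w+j}$ for all $j$. The filtrations commute with restriction to open subsets, which gives locality. By strictness the functors $\Gr^W_i$ are exact, so stability under extensions follows from the five lemma. A finite direct image is perverse exact, preserves pure objects, and commutes with $N$. Hence it preserves the displayed condition.
\end{proof}

\subsection{Nearby cycles of a semistable curve}
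\label{subsec:curve}
By a \emph{split semistable curve} we mean a regular, flat, projective curve $\cC$ over $\OO_K$ with the following properties. The generic fiber is smooth. The special fiber $X$ is reduced and connected. Its components $X_v$ are smooth and geometrically connected, and they meet transversally at $k$-rational nodes $e$.

Let $\Gamma$ be the dual graph of $X$. We orient each edge $e$, and denote its source and target by $s(e)$ and $t(e)$. Let $i_e$ be the inclusion of the node $e$, and set $\Psi\coloneqq R\Psi\Ql[1]$.

\begin{proposition}[{\cite{RZ}, \cite[\S2]{TSaito}}]
\label{prop:RZ}
The complex $\Psi$ is a mixed perverse sheaf on which inertia acts unipotently. Its graded pieces are
\[
\Gr^W_0\Psi=\bigoplus_e i_{e*}\Ql,\qquad
\Gr^W_1\Psi=\bigoplus_v \mathbb{Q}_{\ell,X_v}[1],\qquad
\Gr^W_2\Psi=\bigoplus_e i_{e*}\Ql(-1).
\]
Each of the following holds up to an overall sign.
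\begin{enumerate}
\item $N\colon\Gr^W_2\Psi\to(\Gr^W_0\Psi)(-1)$ is the identity.
\item The boundary map $\Gr^W_1\Psi\to\Gr^W_0\Psi[1]$ is, at $e$, the restriction from $X_{t(e)}$ minus the restriction from $X_{s(e)}$.
\item The boundary map $\Gr^W_2\Psi\to\Gr^W_1\Psi[1]$ is, at $e$, the Gysin map to $X_{t(e)}$ minus the Gysin map to $X_{s(e)}$.
\end{enumerate}
In particular, $\Psi$ is monodromy-pure of weight $1$.
\end{proposition}

Assertions (2) and (3) are often stated for the differential $d_1$ of the weight spectral sequence. That form is equivalent to ours, since morphisms $\mathbb{Q}_{\ell,X_v}\to i_{e*}\Ql$ and $i_{e*}\Ql(-1)\to\mathbb{Q}_{\ell,X_v}[2]$ are determined by their effect on cohomology.

\section{Direct images of monodromy-pure sheaves}
\label{sec:direct}

\subsection{A push-out construction}
Consider an exact sequence of perverse sheaves on a $k$-scheme $X$,
\begin{equation}
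\label{eqs:extension}
0\to\cB\to\GG\to\cA\to0,
\end{equation}
where $\cB$ is pure of weight $w-1$ and $\cA$ is pure of weight $w$. We regard it as a sequence on $X\times_s\eta$ and push it out along the inclusion $\cB\subset\cB\otimes S$. This gives an exact sequence
\begin{equation}
\label{eqs:pushout}
0\to\cB\otimes S\to\FF_\GG\to\cA\to0.
\end{equation}

\begin{proposition}
\label{prop:pushout}
The perverse sheaf $\FF_\GG$ is monodromy-pure of weight $w$. Let $f\colon X\to Y$ be proper, and suppose that one of the connecting maps
\[
\delta^i\colon{}^p\mathcal{H}^i(Rf_*\cA)\to{}^p\mathcal{H}^{i+1}(Rf_*\cB)
\]
of~\eqref{eqs:extension} is nonzero. Then $Rf_*\FF_\GG$ is not monodromy-pure of weight $w$.
\end{proposition}

\begin{proof}
The graded pieces of $\cB\otimes S$ are $\cB$ and $\cB(-1)$, of weights $w-1$ and $w+1$, and $N$ identifies them up to a Tate twist. So $\cB\otimes S$ is monodromy-pure of weight $w$. The same is true of $\cA$, on which $N=0$. The first assertion follows from Lemma~\ref{lem:criterion}.

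Write $\cA^i$, $\cB^i$ and $\FF^i$ for the $i$-th perverse cohomology of the direct images of $\cA$, $\cB$ and $\FF_\GG$. By the projection formula, \eqref{eqs:pushout} yields an exact sequence
\[
\cA^i\to\cB^{i+1}\otimes S\to\FF^{i+1}\to\cA^{i+1}.
\]
Its first map is $\delta^i$ followed by the inclusion $\cB^{i+1}\subset\cB^{i+1}\otimes S$. By~\cite[6.2.6]{WeilII} and~\cite[5.4.4]{BBD}, the sheaves $\cA^i$ and $\cB^{i+1}$ are pure of weight $w+i$, and $\cA^{i+1}$ is pure of weight $w+i+1$. Hence
\[
\Gr^W_{w+i}\FF^{i+1}\cong\Coker\delta^i,\qquad
\Gr^W_{w+i+2}\FF^{i+1}\cong\cB^{i+1}(-1).
\]
If $\delta^i\neq0$, these two perverse sheaves have different lengths. By Lemma~\ref{lem:criterion}, $\FF^{i+1}$ is not monodromy-pure of weight $w+i+1$.
\end{proof}

\subsection{Main statement}

\begin{theorem}
\label{thm:finite}
Let $f\colon X\to Y$ be a proper morphism of $k$-schemes of finite type, and let $w$ be an integer. The following are equivalent:
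\begin{enumerate}
\item $Rf_*\FF$ is monodromy-pure of weight $w$ for every monodromy-pure $\FF\in D^b_c(X\times_s\eta,\Ql)$ of weight $w$;
\item $f$ is finite.
\end{enumerate}
\end{theorem}

We first look at the smallest case, which already contains the mechanism.

\begin{example}
Let $j\colon\mathbb{A}^1\hookrightarrow\PP^1$ and $i\colon\{\infty\}\hookrightarrow\PP^1$ be the inclusions. Apply the construction to
\[
0\to i_*\Ql\to j_!\Ql[1]\to\Ql[1]\to0.
\]
We obtain an extension $\FF$ of $\Ql[1]$ by $i_*S$, which is monodromy-pure of weight $1$. Its middle cohomology is
\[
\HH^0(\PP^1_{\bar k},\FF)=\Coker(\Ql\to S)=\Ql(-1),
\]
which has weight $2$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
If $f$ is finite, then (1) holds by Lemma~\ref{lem:criterion} and the perverse exactness of $f_*$.

Suppose that $f$ is not finite. After a shift, it suffices to treat $w=1$. Since $f$ is proper, it is not quasi-finite. The points that are not isolated in their fibers form a nonempty closed subset of $X$. So the fiber over some closed point $y\in Y$ contains an integral proper curve. Let $C$ be its normalization and $\nu\colon C\to X$ the induced finite morphism. The curve $C$ is smooth because $k$ is perfect.

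Choose a closed point $i\colon x\hookrightarrow C$, and let $j$ be the inclusion of its complement. We have an exact sequence of perverse sheaves
\[
0\to\nu_*i_*\Ql\to\nu_*j_!\Ql[1]\to\nu_*\Ql[1]\to0,
\]
whose outer terms are pure of weights $0$ and $1$. Their direct images under $f$ are supported at $y$. On geometric global sections, the connecting map $\delta^{-1}$ is up to sign the restriction
\[
\HH^0(C_{\bar k},\Ql)\to\HH^0(x_{\bar k},\Ql),
\]
which is nonzero. By Proposition~\ref{prop:pushout}, assertion (1) fails.
\end{proof}

Singularities of the sheaf are not the source of the failure.

\begin{corollary}
\label{cor:lisse}
Let $X$ be smooth, projective and geometrically connected over $k$, with $H\coloneqq\HH^1(X_{\bar k},\Ql)\neq0$. Then Question~\ref{question} has a negative answer for $X\to\Spec k$ and some lisse sheaf on $X\times_s\eta$.
\end{corollary}

\begin{proof}
Regard $H$ as a geometrically constant sheaf on $X$; it is pure of weight $1$. Since $k$ has cohomological dimension one, the identity of $H$ lifts to a class in $\HH^1(X,H^\vee)$. This class defines an extension of lisse sheaves
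\[
0\to\Ql\to\mathcal{U}\to H\to0
\]
whose connecting map $H\to\HH^1(X_{\bar k},\Ql)$ is the identity up to sign. Apply Proposition~\ref{prop:pushout} to $\GG=\mathcal{U}[\dim X]$ and shift back.
\end{proof}

\subsection{Cohomology on the projective line}
We next show that the weight of a monodromy-pure sheaf gives no bound at all on the weights of its cohomology.

\begin{theorem}
\label{thm:line}
Let $w$ be an integer, and let $V$ be a direct sum of monodromy-pure representations of arbitrary weights. There is a monodromy-pure perverse sheaf $\FF$ of weight $w$ on $\PP^1\times_s\eta$, geometrically constant on $\mathbb{A}^1$, such that $\HH^0(\PP^1_{\bar k},\FF)\cong V$.
\end{theorem}

\begin{proof}
We may assume that $V$ is monodromy-pure. If its weight is $w$, take $\FF=i_*V$, where $i$ is the inclusion of $\infty$. There are two other cases.

\textbf{Case 1.} The weight of $V$ is $w+m$ with $m\geq1$. Tensoring~\eqref{eqs:sub} with $V(m)$ gives
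\[
0\to A\xrightarrow{\alpha}B\to V\to0,\qquad A=V(m)\otimes S_{m-1},\quad B=V(m)\otimes S_m.
\]
Here $A$ and $B$ are monodromy-pure of weights $w-1$ and $w$. Push out the sequence $0\to i_*A\to j_!A[1]\to A[1]\to0$ along $\alpha$ to obtain
\[
0\to i_*B\to\FF\to A[1]\to0.
\]
Both outer terms are monodromy-pure perverse sheaves of weight $w$, and hence so is $\FF$. The connecting map $\HH^0(\PP^1_{\bar k},A)\to B$ is $\pm\alpha$, and $\HH^1(\PP^1_{\bar k},A)=0$. Therefore $\HH^0(\PP^1_{\bar k},\FF)=\Coker\alpha=V$.

\textbf{Case 2.} The weight of $V$ is $w-m$ with $m\geq1$. Tensoring~\eqref{eqs:quot} with $V$ gives
\[
0\to V\to B\xrightarrow{\beta}A(-1)\to0,\qquad A=V\otimes S_{m-1},\quad B=V\otimes S_m.
\]
Again $A$ and $B$ are monodromy-pure of weights $w-1$ and $w$. Pull back the sequence $0\to A[1]\to Rj_*A[1]\to i_*A(-1)\to0$ along $\beta$ to obtain
\[
0\to A[1]\to\FF\to i_*B\to0.
\]
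As before, $\FF$ is monodromy-pure of weight $w$. The connecting map $B\to\HH^2(\PP^1_{\bar k},A)=A(-1)$ is $\pm\beta$. Therefore $\HH^0(\PP^1_{\bar k},\FF)=\Ker\beta=V$.
\end{proof}

\section{Cohomology of twisted nearby cycles}
\label{sec:twist}

This section contains the computation behind Theorem~\ref{main-2}. We keep the notation of \S\ref{subsec:curve}.

Let $E$ be a finite extension of $\Ql$. A \emph{gluing datum} of rank $r$ is a family $g=(g_e)$ of matrices in $\mathrm{GL}_r(\OO_E)$, indexed by the edges of $\Gamma$. It defines a sheaf on $X$,
\[
L_g\coloneqq\Ker\Big(\bigoplus_v E^r_{X_v}\to\bigoplus_e i_{e*}E^r\Big),\qquad (y_v)_v\mapsto(y_{t(e)}-g_ey_{s(e)})_e.
\]
If we remove from $X$ all nodes but one, then $L_g$ becomes isomorphic to the constant sheaf $E^r$. Hence $L_g$ is lisse and Zariski-locally constant. We set
\[
\Psi_g\coloneqq\Psi\otimes_{\Ql}L_g,\qquad
H_g\coloneqq\HH^0(X_{\bar k},\Psi_g)=\HH^1(X_{\bar k},R\Psi\Ql\otimes L_g).
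\]

\begin{lemma}
\label{lem:local-iso}
The perverse sheaf $\Psi_g$ on $X\times_s\eta$ is Zariski-locally isomorphic to $\Psi\otimes E^r$. In particular, it is monodromy-pure of weight $1$.
\end{lemma}

\begin{proof}
The local trivializations of $L_g$ are defined over $k$, which gives the first assertion. The second follows from Proposition~\ref{prop:RZ} and Lemma~\ref{lem:criterion}.
\end{proof}

Let $C^0\coloneqq\bigoplus_vE^r$ and $C^1\coloneqq\bigoplus_eE^r$. Define $d\colon C^0\to C^1$ and $\partial\colon C^1\to C^0$ by
\begin{equation}
\label{eqs:differentials}
(dy)_e=y_{t(e)}-g_ey_{s(e)},\qquad
(\partial x)_v=\sum_{t(e)=v}x_e-\sum_{s(e)=v}g_e^{-1}x_e.
\end{equation}
The composition $\Delta_g\coloneqq\partial d$ is the \emph{twisted Laplacian}.

\begin{proposition}
\label{prop:twisted}
Inertia acts unipotently on $H_g$. The graded pieces of the weight filtration are
\[
\Gr^W_0H_g=\Coker d,\quad
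\Gr^W_1H_g=\bigoplus_v\HH^1(X_{v,\bar k},E^r),\quad
\Gr^W_2H_g=(\Ker\partial)(-1).
\]
Up to a sign and a Tate twist, $N\colon\Gr^W_2H_g\to(\Gr^W_0H_g)(-1)$ is the natural map
\begin{equation}
\label{eqs:natural}
\Ker\partial\hookrightarrow C^1\twoheadrightarrow\Coker d.
\end{equation}
Consequently, $H_g$ is monodromy-pure of weight $1$ if and only if
\[
\rk\Delta_g=\rk d=\rk\partial.
\]
\end{proposition}

\begin{proof}
Inertia acts unipotently on $\Psi$ and trivially on $L_g$, which gives the first assertion.

Tensor the weight filtration of $\Psi$ with $L_g$. We identify $L_g|_{X_v}$ with $E^r$ through the coordinate $y_v$, and the stalk of $L_g$ at $e$ with $E^r$ through $y_{t(e)}$. The only possibly nonzero geometric cohomology groups of the graded pieces are then
\begin{gather*}
\HH^0(\Gr^W_0\Psi_g)=C^1,\qquad \HH^0(\Gr^W_2\Psi_g)=C^1(-1),\\
\HH^{-1}(\Gr^W_1\Psi_g)=C^0,\qquad \HH^{1}(\Gr^W_1\Psi_g)=C^0(-1),\\
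\HH^0(\Gr^W_1\Psi_g)=\bigoplus_v\HH^1(X_{v,\bar k},E^r).
\end{gather*}
At the node $e$, the two trivializations of the stalk are related by $y_{t(e)}=g_ey_{s(e)}$. So the restriction from $X_{s(e)}$ to $e$ is given by $g_e$, and the Gysin map from $e$ to $X_{s(e)}$ is given by $g_e^{-1}$. For $X_{t(e)}$ both maps are the identity. By Proposition~\ref{prop:RZ}, the first differentials of the spectral sequence of the filtration are
\[
\pm d\colon C^0\to C^1,\qquad \pm\partial\colon C^1(-1)\to C^0(-1).
\]
The higher differentials vanish, since $\HH^1(\Gr^W_0\Psi_g)=0$. The induced filtration on $H_g$ thus has the stated graded pieces. They are pure of weights $0$, $1$ and $2$, so this is the weight filtration. The description of $N$ follows from Proposition~\ref{prop:RZ}(1).

By Lemma~\ref{lem:criterion}, $H_g$ is monodromy-pure of weight $1$ exactly when \eqref{eqs:natural} is bijective. The kernel and cokernel of this map are
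\[
\Ker\partial\cap\Img d\cong\Ker\Delta_g/\Ker d,\qquad
C^1/(\Ker\partial+\Img d)\cong\Img\partial/\Img\Delta_g.
\]
This gives the last assertion.
\end{proof}

The next corollary isolates the positivity behind the classical case $g=1$.

\begin{corollary}
\label{cor:unitary}
Suppose that the $g_e$ have entries in a subfield $F\subset E$, and that they become unitary under some embedding $F\hookrightarrow\mathbb{C}$. Then $H_g$ is monodromy-pure of weight $1$.
\end{corollary}

\begin{proof}
The three ranks can be computed over $\mathbb{C}$. There $\partial$ is the adjoint of $d$ for the standard Hermitian forms, so they are equal.
\end{proof}

\section{Sheaves locally isomorphic to nearby cycles}
\label{sec:local}

We now determine when the local structure of $\Psi_g$ forces $H_g$ to be monodromy-pure. Throughout this section, monodromy-purity of $H_g$ refers to weight $1$.

\begin{theorem}
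\label{thm:local}
Let $\cC$ be a split semistable curve, and let $b$ be the first Betti number of its dual graph.
\begin{enumerate}
\item $H_g$ is monodromy-pure for all gluing data $g$ if and only if $b=0$. If $b\geq1$, there is a counterexample with all $g_e\in\mathrm{SL}_2(\ZZ)$.
\item $H_g$ is monodromy-pure for all $E$ and all gluing data of rank one if and only if $b\leq1$.
\end{enumerate}
Moreover, for every $K$ and $\ell$ there are a split semistable curve of genus two and a gluing datum of rank one over $E=\Ql$ such that
\[
R\Gamma(X_{\bar k},\Psi_g)=H_g\cong\Ql\oplus\Ql(-1).
\]
\end{theorem}

\begin{proof}
Replacing $g_e$ by $h_{t(e)}g_eh_{s(e)}^{-1}$, with $h_v\in\mathrm{GL}_r(\OO_E)$, does not change the isomorphism class of $L_g$. So we may arrange that $g_e=1$ on a given spanning tree of $\Gamma$. We proceed in three steps.

\textbf{Step 1.} We prove (1). If $b=0$, we may assume $g=1$, and Corollary~\ref{cor:unitary} applies.

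If $b\geq1$, choose a nonzero integral cycle $(\xi_e)$ on $\Gamma$. Thus $\sum_{t(e)=v}\xi_e=\sum_{s(e)=v}\xi_e$ at every vertex $v$. Set
\[
g_e=\begin{pmatrix}1&\xi_e\\0&1\end{pmatrix},\qquad
y_v=\begin{pmatrix}0\\1\end{pmatrix}.
\]
Then $(dy)_e=(-\xi_e,0)^{\intercal}$, so $dy\neq0$. All $g_e$ fix $(1,0)^{\intercal}$, so the cycle condition gives $\partial dy=0$. Hence $\rk\Delta_g<\rk d$, and $H_g$ is not monodromy-pure by Proposition~\ref{prop:twisted}.

\textbf{Step 2.} We prove (2). After normalizing on a spanning tree, a datum of rank one is a point $z=(z_1,\dots,z_b)\in(\OO_E^\times)^b$. For the trivial datum $z=\mathbf{1}$, purity holds by Corollary~\ref{cor:unitary}.

Let $z\neq\mathbf{1}$. An element of $\Ker d$ is constant along the spanning tree and is fixed by every $z_i$, so $d$ is injective. The transpose of $\partial$ is the map $d$ for the datum $z^{-1}$, so $\partial$ is surjective. Since $\dim C^1-\dim C^0=b-1$, we obtain
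\begin{equation}
\label{eqs:dimension}
\dim\Ker\partial=\dim\Coker d=b-1.
\end{equation}
Moreover, $H_z$ is monodromy-pure if and only if $\det\Delta_z\neq0$. If $b=1$, then $d$ and $\partial$ are bijective, and this condition holds.

Suppose that $b\geq2$. The function $z\mapsto\det\Delta_z$ is a Laurent polynomial with integer coefficients. It vanishes at $\mathbf{1}$, since the untwisted Laplacian kills the constants. Its zero locus in $\mathbb{G}_m^b$ therefore contains an irreducible curve through $\mathbf{1}$ over $\overline{\mathbb{Q}}_\ell$. The normalization of this curve and a point above $\mathbf{1}$ are defined over some finite extension $E$ of $\Ql$. By the implicit function theorem, every $\ell$-adic neighborhood of that point contains infinitely many $E$-points. Only finitely many of them map to $\mathbf{1}$. We thus find $z\in(\OO_E^\times)^b$ with $z\neq\mathbf{1}$ and $\det\Delta_z=0$.

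\textbf{Step 3.} We construct the example over $\Ql$. First consider a cycle of length $a\geq2$ with vertices $v_0,\dots,v_{a-1},v_a=v_0$ and edges $e_i$ from $v_{i-1}$ to $v_i$. For $z\in\ZZ_\ell^\times$, put
\[
g_{e_i}=1\ \ (i<a),\qquad g_{e_a}=z^{-1},\qquad y_{v_i}=1+\frac{i(z-1)}{a}\ \ (0\leq i<a).
\]
Formula~\eqref{eqs:differentials} gives
\[
(dy)_{e_i}=\frac{z-1}{a}\ \ (i<a),\qquad (dy)_{e_a}=\frac{z-1}{az}.
\]
So $\partial dy$ vanishes at $v_1,\dots,v_{a-1}$, and the cycle contributes
\begin{equation}
\label{eqs:flux}
(dy)_{e_a}-(dy)_{e_1}=-\frac{(z-1)^2}{az}
\end{equation}
to the value of $\partial dy$ at the base vertex $v_0$.

Now let $\Gamma$ consist of two disjoint cycles, with base vertices $o$ and $o'$, and one further edge $e_0$ from $o$ to $o'$. We put $g_{e_0}=1$, and on the two cycles we use the parameters
\[
(a,z)=(4\ell,\,-1),\qquad (a',z')=(\ell^2,\,1+\ell).
\]
The quantities~\eqref{eqs:flux} are $1/\ell$ and $-1/(1+\ell)$. Define $y$ on the first cycle as above. On the second cycle, take the above function multiplied by $(1+\ell)/\ell$. Then $(dy)_{e_0}=1/\ell$, and
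\[
(\partial dy)_o=\frac1\ell-\frac1\ell=0,\qquad
(\partial dy)_{o'}=-\frac{1+\ell}{\ell}\cdot\frac1{1+\ell}+\frac1\ell=0.
\]
Thus $dy$ is a nonzero element of $\Ker\partial$. Since $b=2$, it spans $\Ker\partial$ by~\eqref{eqs:dimension}. So the map~\eqref{eqs:natural} is zero.

Every vertex of $\Gamma$ has valence at most three. Gluing copies of $\PP^1_k$ at points among $0,1,\infty$ therefore gives a nodal curve $X$ of arithmetic genus two with dual graph $\Gamma$. By the deformation theory of nodal curves, $X$ is the special fiber of a regular projective curve over $\OO_K$ with smooth generic fiber; see B.~Conrad's appendix to~\cite[Thm.~B.2]{Baker}.

By Proposition~\ref{prop:twisted}, the graded pieces of $H_g$ are $\Ql$ and $\Ql(-1)$, and $N=0$. As inertia acts unipotently, it acts trivially. Frobenius has the distinct eigenvalues $1$ and $q$, so $H_g\cong\Ql\oplus\Ql(-1)$. The other cohomology groups of $\Psi_g$ are $\Ker d$ and $(\Coker\partial)(-1)$, and they vanish by Step~2.
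\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-2}]
Take $\FF=\Psi_g[-1]=R\Psi\Ql\otimes L_g$ for the curve and the datum of Step~3, and use Lemma~\ref{lem:local-iso}.
\end{proof}

Taking products makes the failure arbitrarily large.

\begin{corollary}
For every $n\geq1$ there is a flat projective $\OO_K$-scheme with smooth generic fiber of dimension $n$, whose special fiber carries a complex $\FF$ with the following properties. It is Zariski-locally isomorphic to $R\Psi\Ql$ and monodromy-pure of weight $0$. Its cohomology in degree $n$ is the unramified representation
\[
\bigoplus_{j=0}^n\Ql(-j)^{\oplus\binom nj}.
\]
\end{corollary}

\begin{proof}
Take the $n$-th power over $\OO_K$ of the curve in Step~3, and set $\FF=(\Psi_g[-1])^{\boxtimes n}$. Nearby cycles commute with external products~\cite[Thm.~4.7]{Illusie}, so $\FF\cong R\Psi\Ql\otimes L_g^{\boxtimes n}$. On an external product, $N$ is the sum of the monodromy operators of the factors. Its monodromy filtration is therefore the product filtration, as in~\cite[1.6.9]{WeilII}, and $\FF$ is monodromy-pure of weight $0$. The K\"unneth formula gives the cohomology.
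\end{proof}

\begin{remark}
The sheaf $L_g$ extends uniquely to a lisse sheaf $\mathcal{L}_g$ on $\cC$, because $\cC$ is proper over a complete local ring. By the projection formula and proper base change,
\[
H_g\cong\HH^1(\cC_{\overline K},\mathcal{L}_g).
\]
So Step~3 also produces a local system of rank one on a smooth projective curve over $K$ whose first cohomology is not monodromy-pure, although the Galois action on its stalk at every closed point is trivial. This includes $K=\mathbb{F}_q(\!(t)\!)$, where the weight-monodromy conjecture with constant coefficients is a theorem.
\end{remark}

\end{document}
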